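\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[The degree of a $2$-primary torsion point]{On the minimal degree of a $2$-primary torsion point: a proof without the classification of $2$-adic images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Jim\'enez and Lozano-Robledo proved that a point of order $2^N$, $N\geq 4$, on a non-CM elliptic curve over $\Q$ has degree divisible by $2^{2N-7}$, and that this is sharp. Their proof is a computer calculation on the $1208$ groups in the Rouse--Zureick-Brown classification of $2$-adic images. We give a proof by hand that uses no part of the classification and no open image theorem. Its Diophantine inputs are classical descents of Fermat and Levi. We also give short derivations of the companion results for non-cyclic subgroups and for other primes and number fields.
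\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $p$ be a prime. For integers $0\leq s\leq N$ with $N\geq 1$, we say that a subgroup $T\subseteq E(\overline K)$ has \emph{type $(s,N)$} if $T\cong \Z/p^s\Z\oplus\Z/p^N\Z$. We write $K(T)$ for the field generated by the coordinates of its points, and $K(P)$ when $T$ is generated by $P$.

An elliptic curve over $\Q$ can have a rational point of order $8$. For a point of order $16$ one needs a quadratic field at least. Gonz\'alez-Jim\'enez and Lozano-Robledo found exactly how this pattern continues, and our purpose is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.2]{GL}}]\label{thm-main}
Let $E/\Q$ be an elliptic curve without complex multiplication (CM), and let $P\in E(\overline\Q)$ have order $2^N$, where $N\geq 4$. Then $2^{2N-7}$ divides $[\Q(P):\Q]$. For every $t\in\Q\setminus\{0,\pm1\}$, the curve
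$$E_t:\ y^2=x^3+(t^8-4t^6-2t^4-4t^2+1)x^2+16t^8x$$
has no CM, and for every $N\geq 4$ it has a point of order $2^N$ and degree exactly $2^{2N-7}$.
\end{thm}

The excluded values of $t$ are the singular fibers. The proof in \cite{GL} computes orbits by machine for each of the $1208$ possible $2$-adic images found by Rouse and Zureick-Brown \cite{RZB}. That last calculation can be replaced by a comparison of the degree with the index of the image, as in Breuer \cite{breuer}, Bourdon and Najman \cite[Lemma 4.6]{BN}, and Bourdon, Ryalls and Watson \cite{BRW}. However, the bound on the index is itself a corollary of the classification. It rests on a computer enumeration of $727$ modular curves, of genus up to $7$, and on the analysis of their rational points.

The only Diophantine facts that we quote in proving Theorem \ref{thm-main} are that $1$ and $2$ are not congruent numbers, and that there is no rational point of order $16$. We lift $P$ to a vector in the Tate module and bound the volume of its Galois orbit from below. If there are few $2$-power isogenies, then inertia at $2$ makes the orbit large. Otherwise, we take a longest chain of $2$-isogenies over $\Q(i)$ in the direction of the vector. Its two ends have different $2$-division fields, and a single commutator then produces a large ball inside the orbit.

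For completeness we also prove the two companion theorems of \cite{GL}. Put
$$D_p(s,N)=\begin{cases}(p^2-1)p^{2N-2}&\text{if } s=0,\\ (p-1)(p^2-1)p^{2N+2s-3}&\text{if } s\geq 1.\end{cases}$$

\begin{thm}[{\cite[Theorems 1.1 and 3.1]{GL}}]\label{thm-general}
Given $K$ and $p$, there is an integer $n\geq1$ such that, for every non-CM curve $E/K$ and every $T$ of type $(s,N)$,
\begin{equation}\label{eq-growth}
[K(T):K]=[K(T\cap E[p^n]):K]\cdot p^{2\max(N-n,0)+2\max(s-n,0)}.
\end{equation}
For a single curve, \eqref{eq-growth} holds whenever its $p$-adic image contains $1+p^nM_2(\Z_p)$, and $[K(T):K]=D_p(s,N)$ for all but finitely many $p$.
\end{thm}

The uniform constants $g$ and $m$ of \cite[Theorem 1.1]{GL} are the greatest common divisor and the minimum of the first factor on the right of \eqref{eq-growth}, as $E$ and $T$ vary. Next, put
$$J=\left\{-\frac{3\cdot 18249920^3}{17^{16}},\ -\frac{7\cdot 1723187806080^3}{79^{16}}\right\}.$$

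\begin{thm}[{\cite[Theorem 1.4]{GL}}]\label{thm-noncyclic}
Let $p=2$, let $E/\Q$ be a non-CM curve, and let $T$ have type $(s,N)$ with $s\geq1$. If $s=N=2$, then $2$ divides $[\Q(T):\Q]$. If $N\geq3$, then $2^{2N+2s-8}$ divides $[\Q(T):\Q]$, except when $s\geq4$ and $j(E)\in J$, where the degree equals $3\cdot2^{2N+2s-9}$. The bounds $2$ and $2^{2N+2s-8}$ are attained in one-parameter families.
\end{thm}

\begin{remark}
For these two companions we remove the case analysis and the machine calculation of \cite{GL}, but we keep its external inputs: the theorems of Serre and Arai for the first, and the index bound of \cite{RZB} for the second. Taking $s=N$ large shows that the two statements imply, in turn, Arai's theorem and that index bound. None of these inputs enters the proof of Theorem \ref{thm-main}.
\end{remark}

\begin{remark}
Several of our tools are adapted from earlier work. The use of inertia elements with an eigenvalue $1$ goes back to Serre \cite{serre72}. Ramification of torsion points at potentially supersingular primes was studied in much greater generality by Lozano-Robledo \cite{LR}. For odd primes, Greenberg \cite{greenberg} showed that the non-split torsion modules at the ends of an isogeny chain force a large image. The recursion \eqref{eq-landen} is Landen's transformation, the quartic equation in Lemma \ref{lem-split} is a special case of one treated by Aigner \cite{aigner}, and Lemma \ref{lem-lift} is a version for orbits of the usual lifting argument for congruence subgroups \cite[Ch.~IV]{serre68}.
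\end{remark}

Section \ref{sec-prior} states the results that we quote. Section \ref{sec-proofs} proves the divisibility in Theorem \ref{thm-main}, and then turns to the companion theorems. Section \ref{sec-examples} shows that the bounds are attained.

\section{Results from the Literature}\label{sec-prior}

Apart from the basic theory of Weierstrass equations, isogenies and CM $j$-invariants, the proof of Theorem \ref{thm-main} uses the following three results. The first two are proved by infinite descent.

\begin{thm}[Fermat; see {\cite[Ch.~IV]{knapp}}]\label{thm-fermat}
The curves $y^2=x^3-x$ and $y^2=x^3-4x$ have rank $0$ over $\Q$.
\end{thm}

\begin{thm}[Levi; see \cite{SS}]\label{thm-levi}
No elliptic curve over $\Q$ has a rational point of order $16$.
\end{thm}

\begin{thm}[see {\cite[Ch.~IV, A.1--A.2]{serre68}}]\label{thm-inertia}
If $E/\Q_2$ has multiplicative or good ordinary reduction, then inertia acts on a suitable basis of $T_2(E)$ by $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$. Here $\chi$ is the cyclotomic character, which maps inertia onto $\Z_2^\times$.
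\end{thm}

The next two results are used only for Theorems \ref{thm-general} and \ref{thm-noncyclic}.

\begin{thm}[Serre, \cite{serre72}; Arai, {\cite[Theorem 1.2]{arai}}]\label{thm-open}
The $p$-adic image of a non-CM curve $E/K$ is $\GL(2,\Z_p)$ for all but finitely many $p$. For every $p$ it contains $1+p^nM_2(\Z_p)$, for some $n\geq 1$ depending only on $K$ and $p$.
\end{thm}

\begin{thm}[Rouse, Zureick-Brown, {\cite[Corollary 1.3, Remark 1.4]{RZB}}]\label{thm-index}
Let $E/\Q$ be a non-CM curve. If $j(E)\notin J$, then the index of its $2$-adic image divides $96$. If $j(E)\in J$, then the index is $64$, and the image is the full preimage of the normalizer of a non-split Cartan subgroup of $\GL(2,\Z/16\Z)$.
\end{thm}

\section{Proofs}\label{sec-proofs}

\subsection{Chains of $2$-isogenies}

We first put Fermat's theorem in the form that we need.

\begin{lemma}\label{lem-fermat}
Let $t\in\Q(i)$. If $t^3-t$ or $2(t^3-t)$ is a square in $\Q(i)$, then $t\in\{0,\pm1,\pm i\}$.
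\end{lemma}

\begin{proof}
The curve $y^2=x^3-x$ has rank $0$ over $\Q(i,\sqrt2)$, since its twists by $\pm1,\pm2$ have rank $0$ over $\Q$. Its torsion injects, by reduction at a prime above $3$, into its group of $\F_9$-points, which has order $16$. The origin and the points with $x\in\{0,\pm1,\pm i,\pm1\pm\sqrt2\}$ are already $16$ points over $\Q(i,\sqrt2)$, so there are no others.
\end{proof}

Factor a cyclic isogeny of degree $2^m$ over a number field $K$ into $2$-isogenies $E_0\to E_1\to\dots\to E_m$. For $0<n<m$ we can write
$$E_n:\ y^2=(x-e_+)(x-e_-)(x-e_0),\qquad e_+,e_-,e_0\in K,$$
where $(e_\pm,0)$ generates the kernel of $E_n\to E_{n\pm1}$. The number $\lambda_n=(e_+-e_0)/(e_+-e_-)\neq0,1$ is unchanged by twisting, and reversing the chain replaces it by $1-\lambda_n$. As for any Legendre parameter,
\begin{equation}\label{eq-j}
j(E_n)=256\,\frac{(1-\lambda_n(1-\lambda_n))^3}{(\lambda_n(1-\lambda_n))^2}.
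\end{equation}
After a quadratic twist, $E_n$ is $y^2=x(x+1)(x+\lambda_n)$ with $e_+=0$. Its quotient $E_{n+1}$ is
$$y^2=x\bigl(x-(1+\sqrt{\lambda_n})^2\bigr)\bigl(x-(1-\sqrt{\lambda_n})^2\bigr),$$
and $(0,0)$ generates the kernel of the dual isogeny. Therefore
\begin{equation}\label{eq-fields}
K(E_{n+1}[2])=K(\sqrt{\lambda_n}),\qquad K(E_{n-1}[2])=K(\sqrt{1-\lambda_n}).
\end{equation}
If $n+1<m$, then $E_{n+1}[2]$ is rational, and for a suitable $t_n\in K$ we have
\begin{equation}\label{eq-landen}
\lambda_n=t_n^2,\qquad \lambda_{n+1}=\frac{4t_n}{(1+t_n)^2}.
\end{equation}
If $n+2<m$, then also $\lambda_{n+1}=t_{n+1}^2$, so $s_n=t_{n+1}(1+t_n)/2\in K$ satisfies
\begin{equation}\label{eq-fourth}
t_n=s_n^2,\qquad \lambda_n=s_n^4,\qquad t_{n+1}=\frac{2s_n}{1+s_n^2}.
\end{equation}

\begin{lemma}\label{lem-ends}
Let $E_0\to E_m$ be a cyclic isogeny of non-CM curves over $\Q(i)$, of degree $2^m$ with $m\geq3$. Then $m\leq4$, and $E_0$ and $E_m$ have different $2$-division fields over $\Q(i)$.
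\end{lemma}

\begin{proof}
By \eqref{eq-fields} and \eqref{eq-landen}, the two fields agree if and only if $(1-\lambda_1)t_{m-2}$ is a square in $\Q(i)$. For $m=3$ this number is $t_1(1-t_1^2)$. If it is a square, then Lemma \ref{lem-fermat} gives $\lambda_1=-1$, so $j(E_1)=1728$, a CM value. For $m=4$ it is $2s_1(1-s_1^2)$, by \eqref{eq-fourth}. If it is a square, then Lemma \ref{lem-fermat} gives $\lambda_1=s_1^4\in\{0,1\}$, which is impossible. Finally, if $m\geq5$, then $E_1[2]$ and $E_4[2]$ are both rational, contrary to the case $m=3$.
\end{proof}

\begin{lemma}\label{lem-split}
On a non-CM curve $E/\Q$, two cyclic subgroups $C,C'$ of order $8$ with $C\cap C'=0$ cannot form a Galois orbit.
\end{lemma}

\begin{proof}
If they do, then $E/C'\to E\to E/C$ is a cyclic isogeny of degree $2^6$ over a quadratic field, with $E_3=E$. Conjugation reverses the chain, so $\overline\lambda_3=1-\lambda_3$. By \eqref{eq-fourth}, this says $s_3^4+\overline s_3^{\,4}=1$. Let $r,q\in\Q$ be the trace and norm of $s_3$, and put $z=q-r^2$. The equation becomes $2z^2=r^4+1$. Hence $rz\neq0$ and
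$$z^4-r^4=\bigl((r^4-1)/2\bigr)^2.$$
Thus $t^3-t$ is a square for $t=z^2/r^2>0$, and Lemma \ref{lem-fermat} gives $t=1$. It follows that $r^2=z^2=1$, and $q=2$ because $q\neq0$. Now $\lambda_3(1-\lambda_3)=q^4=16$, and \eqref{eq-j} gives $j(E)=-3375$, a CM value.
\end{proof}

\subsection{Volumes of orbits}

Fix a non-CM curve $E/\Q$. Let $\Lambda=T_2(E)$ and $V=\Lambda\otimes\Q_2$, and let $G\subseteq\GL(V)$ be the image of Galois. We write $\pm G$ for the group generated by $G$ and $-1$. Recall that a lattice in $V$ stable under $\Gal(\overline\Q/K)$ is the Tate module of a curve $K$-isogenous to $E$. An inclusion $M'\subseteq M$ of such lattices gives a $K$-isogeny with kernel $M/M'$.

Let $\mu$ be the Haar measure on $V$ with $\mu(\Lambda)=1$. Fix $v\in\Lambda\setminus2\Lambda$, and let $P_n$ be its image in $\Lambda/2^n\Lambda=E[2^n]$. Since $Gv$ is compact,
\begin{equation}\label{eq-volume}
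4^{-n}[\Q(P_n):\Q]=\mu(Gv+2^n\Lambda)\quad\text{decreases to}\quad\mu(Gv).
\end{equation}

\begin{prop}\label{prop-few}
If $P_1\notin E(\Q)$ and $E$ has no Galois-stable cyclic subgroup of order $4$, then $\mu(Gv)\geq2^{-6}$.
\end{prop}

\begin{proof}
Let $\nu$ be a $2$-adic valuation of $\overline\Q$ with $\nu(2)=1$, and put $j=j(E)$. We are free to replace $v$ by a Galois conjugate.

\emph{Case 1: $\nu(j)>0$.} Over $\overline\Q$, put $E$ in Deuring form \cite[Appendix A]{silverman}:
$$y^2+axy+y=x^3,\qquad \Delta=a^3-27,\qquad j\Delta=a^3(a^3-24)^3.$$
The last equation forces $\nu(a)>0$. The reduction $y^2+y=x^3$ is smooth and has no point of order $2$, so $z=1/x$ has positive valuation at every nonzero point of $2$-power order. If $z=z(R)$, the duplication formula reads
$$z(2R)=\frac{z\,(z^3+2az^2+a^2z+4)}{1-az^2-2z^3}=\frac{z(z-z_1)(z-z_2)(z-z_3)}{1-az^2-2z^3},$$
where the $z_k$ are the values of $z$ at the points of order $2$. Let $\theta=\min_k\nu(z_k)$. Since $z_1z_2z_3=-4$, we have $0<\theta\leq2/3$. Since $\nu(z_1+z_2+z_3)=\nu(2a)>\theta$, the minimum is attained at least twice. As $P_1$ has at least two conjugates, we may assume $\nu(z(P_1))=\theta$.

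If $\nu(z(R))\geq\theta$, then $\nu(z(2R))\geq4\theta$. If $0<\nu(z(R))<\theta$, then $\nu(z(2R))=4\nu(z(R))$. By induction, $\nu(z(P_n))=\theta/4^{n-1}$. For $n\geq2$, the number
$$\bigl(x(P_n)-x(P_{n-1})\bigr)^6/\Delta$$
does not depend on the Weierstrass model, so it lies in $\Q(P_n)$. Its valuation $-6\theta/4^{n-2}$ is nonzero and at most $4^{3-n}$ in absolute value. So the ramification index of $\nu$ in $\Q(P_n)$ is at least $4^{n-3}$, and \eqref{eq-volume} gives the result.

\emph{Case 2: $\nu(j)\leq0$.} The curve $y^2+xy=x^3-(36x+1)/(j-1728)$ is a quadratic twist of $E$, with multiplicative or good ordinary reduction at $2$. By Theorem \ref{thm-inertia}, there are $\tau\in\pm G$ and $u,w\in\Lambda\setminus2\Lambda$ with $\tau u=5u$ and $\tau w=w$. Taking determinants in a basis of $\Lambda$, we have
$$\tau^ky=y+(5^k-1)\frac{\det(y,w)}{\det(u,w)}\,u\qquad(y\in V,\ k\in\Z_2),$$
and $5^k-1$ runs over $4\Z_2$. Applying this to $g\tau g^{-1}$ gives
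\begin{equation}\label{eq-line}
\pm Gy\supseteq y+4\det(y,gw)\Z_2\,gu\qquad(y\in V,\ g\in G).
\end{equation}
As $P_1$ has at least two conjugates, we may assume that $\det(v,w)$ is odd.

The $g\in G$ with $4\mid\det(gu,u)$ form the stabilizer of a cyclic subgroup of order $4$, so they make up at most half of $G$. The $g$ with $8\mid\det(v,gw)$ are those that carry the subgroup of $E[8]$ generated by $w$ to the one generated by $v$. By Lemma \ref{lem-split}, an orbit containing both subgroups has at least three elements, so these $g$ make up at most a third of $G$. Choose $g$ in neither set. Then the lattice
$$L=4\det(v,gw)\Z_2\,gu+4\Z_2\,u\subseteq4\Lambda$$
has index at most $2^{4+2+1}$ in $\Lambda$. Apply \eqref{eq-line} first to $v$ with this $g$. The resulting vectors $y$ still have $\det(y,w)$ odd, so applying \eqref{eq-line} to them with $g=1$ gives $\pm Gv\supseteq v+L$.

The orbit $\pm Gv$ meets at least four classes modulo $4\Lambda$, namely those of $\pm v$ and $\pm\sigma v$, where $\sigma P_1\neq P_1$. It meets each in the same volume, which is at least $\mu(L)\geq2^{-7}$. Hence $\mu(Gv)\geq\frac12\mu(\pm Gv)\geq2^{-6}$.
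\end{proof}

The next lemma finds a ball in an orbit from two group elements.

\begin{lemma}\label{lem-lift}
Let $U\subseteq\GL(V)$ be a compact group, and let $g_1,g_2\in U$. Suppose that $(g_1-1)v$ and $(g_2-1)v$ are a basis of a lattice $L$, and that $(g_k-1)L\subseteq4L$ for $k=1,2$. Then $Uv\supseteq v+L$.
\end{lemma}

\begin{proof}
Let $g$ be $g_1$ or $g_2$. In the product $g^{2^n}-1=\prod_{l<n}(g^{2^l}+1)\cdot(g-1)$, each factor $g^{2^l}+1$ acts on $L$ as $2$ modulo $4$. Thus
$$g^{2^n}y\equiv y+2^n(g-1)v\pmod{2^{n+1}L}\qquad(y\in v+L,\ n\geq0).$$
By induction on $n$, the orbit $Uv$ meets every coset of $2^nL$ in $v+L$. Since $Uv$ is closed, it contains $v+L$.
\end{proof}

Let $H\subseteq G$ be the image of $\Gal(\overline\Q/\Q(i))$. Define $m\geq0$ to be the largest integer for which $V$ has a basis $(v,e)$ in which every element of $H$ has the form
\begin{equation}\label{eq-shape}
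\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\GL(2,\Z_2),\qquad c\equiv0\pmod{2^m}.
\end{equation}
Matrices act on column vectors. For any such basis, the lattices $M=\Z_2v+\Z_2e$ and $M'=\Z_2v+2^m\Z_2e$ give a cyclic isogeny of degree $2^m$ over $\Q(i)$. So $m$ exists and $m\leq4$, by Lemma \ref{lem-ends}. Call a basis that attains $m$ \emph{extremal}. For an extremal basis, $M'$ is the span of $Hv$. Using a basis of $\Lambda$ that starts with $v$, we see that
\begin{equation}\label{eq-span}
[\Lambda:M']\leq2^m,\qquad\text{and hence}\qquad\mu(M)\geq1.
\end{equation}

\begin{prop}\label{prop-many}
If $m\geq2$, then $\mu(Gv)>2^{-8}$.
\end{prop}

\begin{proof}
Take an extremal basis. By the Weil pairing, determinants in $H$ are $1$ modulo $4$, so $a\equiv d\equiv\pm1\pmod4$ in \eqref{eq-shape}. Let $U$ be the subgroup of $\pm H$ on which $a\equiv d\equiv1\pmod 4$, so that $\pm U=\pm H$. The maps
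$$\varepsilon=b\bmod2,\qquad\varepsilon'=c/2^m\bmod2$$
are homomorphisms $\pm H\to\F_2$ that vanish on $-1$. They describe the actions on $M/2M$ and $M'/2M'$. Both are nonzero by the maximality of $m$; for $\varepsilon$, consider the basis $(v,e/2)$.

\emph{Step 1: choice of basis.} Replacing $e$ by $e+xv$ turns \eqref{eq-shape} into
\begin{equation}\label{eq-shear}
\begin{pmatrix}a-xc&b+x(a-d)-x^2c\\c&d+xc\end{pmatrix}.
\end{equation}
Since $m\leq4$, every $x\in2^{2-m}\Z_2$ gives another extremal basis, with the same $U$ and $\varepsilon'$. Choose $g\in U$ with $\varepsilon'(g)=1$, and take $x=(a-1)/c$, using the entries of $g$. After scaling $e$ by a unit, we may therefore assume that $gv=v+2^me$. From now on $M$ and $\varepsilon$ refer to this basis.

We have $\varepsilon\neq\varepsilon'$. For $m\geq3$ this is Lemma \ref{lem-ends}. For $m=2$, taking $x=1/2$ in \eqref{eq-shear} gives an extremal basis whose upper right character is $\varepsilon+\varepsilon'$, and this character must be nonzero.

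\emph{Step 2: a ball in the orbit.} By Step 1, the map $(\varepsilon,\varepsilon'):U\to\F_2^2$ is onto. So $U$ contains
$$g=\begin{pmatrix}1&b\\2^m&d\end{pmatrix}\quad\text{and}\quad f=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix},\qquad\text{with $b'$ odd and $2^{m+1}\mid c'$.}$$
The vector
$$(gf-fg)v=(bc'-2^mb')\,v+\bigl(2^m(a'-d')+(d-1)c'\bigr)\,e$$
lies in the set $2^m\Z_2^\times v+2^{m+2}\Z_2e$, which $U$ preserves. For the commutator $h=(fg)^{-1}gf$, the vector $(h-1)v=(fg)^{-1}(gf-fg)v$ therefore lies in the same set. On the other hand,
$$(g^2-1)v=2^mb\,v+2^m(1+d)\,e,\qquad1+d\equiv2\pmod4.$$
Thus $(h-1)v$ and $(g^2-1)v$ are a basis of $L=2^m\Z_2v+2^{m+1}\Z_2e$.

The upper right entries of $h$ and $g^2$ are even, because $\varepsilon$ kills commutators and squares. Their lower left entries are divisible by $8$, and their diagonal entries are $1$ modulo $4$. Passing to the basis $(2^mv,2^{m+1}e)$ of $L$ doubles the upper right entry and halves the lower left one, so $h$ and $g^2$ act trivially on $L/4L$. Lemma \ref{lem-lift} gives $Uv\supseteq v+L$. Since $gL=L$, we obtain
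$$Uv\supseteq(v+L)\cup g(v+L)=v+2^mM\supseteq v+16M.$$

\emph{Step 3: strict inequality.} The orbit $\pm Gv$ contains $X=\{\pm v\}+16M$, and $\mu(X)\geq2^{-7}$ by \eqref{eq-span}. Suppose that $\pm Gv=X$. The translations that preserve $X$ are exactly those by $16M$, so $M$ is $G$-stable. Then $M$ is the Tate module of a curve over $\Q$ having a point of order $16$ on which Galois acts by $\pm1$. A quadratic twist makes this point rational, contrary to Theorem \ref{thm-levi}.

The orbit $\pm Gv$ is open, because it contains a ball. So the complement of $X$ in it is open and nonempty, and $\mu(Gv)\geq\frac12\mu(\pm Gv)>2^{-8}$.
\end{proof}

\begin{proof}[Proof of the divisibility in Theorem \ref{thm-main}]
Choose $v$ with $P_N=P$. The degree $[\Q(P):\Q]$ divides $|\GL(2,\Z/2^N\Z)|$, so it is $2^k$ or $3\cdot2^k$. It is $2^k$ if $G$ is a pro-$2$ group. By \eqref{eq-volume}, we get $k>2N-8$ as soon as either $\mu(Gv)>3\cdot2^{-8}$, or $G$ is pro-$2$ and $\mu(Gv)>2^{-8}$.

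If $m\geq2$, then $H$ is pro-$2$ by \eqref{eq-shape}. So is $G$, and Proposition \ref{prop-many} applies.

Suppose that $m\leq1$. The span $\Lambda'$ of $Gv$ has index at most $2$ in $\Lambda$, by \eqref{eq-span}, and it is the Tate module of a curve $E'/\Q$. The class of $v$ in $\Lambda'/2\Lambda'$ is not fixed by $G$, since its orbit spans. If $E'$ had a Galois-stable cyclic subgroup of order $4$, there would be a $G$-stable lattice $M\supseteq\Lambda'$ with $M/\Lambda'\cong\Z/4\Z$. Then $\Lambda'\not\subseteq2M$, so $v\notin2M$, and $M$ would have a basis $(v,e)$ with $\Lambda'=\Z_2v+4\Z_2e$. This contradicts $m\leq1$.

So Proposition \ref{prop-few} applies to $E'$, and gives $\mu(Gv)\geq2^{-6}\mu(\Lambda')$. If $\Lambda'=\Lambda$, this exceeds $3\cdot2^{-8}$. Otherwise it equals $2^{-7}$, and $G$ is pro-$2$ because it preserves the line $\Lambda'/2\Lambda$ in $E[2]$.
\end{proof}

\subsection{The companion theorems}

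Let $G\subseteq\Gamma=\GL(2,\Z_p)$ be the $p$-adic image of $E/K$, and let $T$ have type $(s,N)$. Choose a basis $e_1,e_2$ of $T_p(E)$ such that $T$ is generated by $P=p^{-N}e_1$ and $Q=p^{-s}e_2$ in $T_p(E)\otimes\Q_p/\Z_p$. Then $[K(T):K]$ is the size of the $G$-orbit of the pair $(P,Q)$. The $\Gamma$-orbit has size $D_p(s,N)$: there are $(p^2-1)p^{2N-2}$ choices for the image of $P$, and then $(p^2-p)p^{2s-2}$ for the image of $Q$ if $s\geq1$.

\begin{proof}[Proof of Theorem \ref{thm-general}]
Suppose that $G\supseteq1+p^nM_2(\Z_p)$, and put $a=\max(N-n,0)$ and $b=\max(s-n,0)$. The group $T\cap E[p^n]$ is generated by $p^aP$ and $p^bQ$. An element of $G$ that fixes these two points sends $(P,Q)$ into $(P+E[p^a])\times(Q+E[p^b])$. The elements $1+p^nX$ reach all $p^{2a+2b}$ of these pairs, since $Xe_1$ and $Xe_2$ are arbitrary. This proves \eqref{eq-growth}, and Theorem \ref{thm-open} gives the remaining assertions.
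\end{proof}

\begin{proof}[Proof of the divisibility in Theorem \ref{thm-noncyclic}]
If $s=N=2$, then $i\in\Q(T)$. Let $N\geq3$, and let $\Gamma_T$ be the stabilizer of $(P,Q)$ in $\Gamma$, which is a pro-$2$ group. Computing $[\Gamma:G\cap\Gamma_T]$ in two ways (cf.\ \cite{breuer,BN}) gives
$$[\Gamma:G]\cdot[\Q(T):\Q]=3\cdot2^{2N+2s-3}\cdot[\Gamma_T:G\cap\Gamma_T].$$
By Theorem \ref{thm-index}, this settles the case $j(E)\notin J$. If $j(E)\in J$, then the degree is $3\cdot2^{2N+2s-9}[\Gamma_T:G\cap\Gamma_T]$. For $s\geq4$ we have $\Gamma_T\subseteq G$. For $s\leq3$ the last index is even, because $\operatorname{diag}(1,9)$ lies in $\Gamma_T$ but not in $G$. Indeed, an element $1+8X$ of $G$ lies in the Cartan subgroup modulo $16$. So $X\bmod2$ lies in a copy of $\F_4$ in $M_2(\F_2)$, and cannot have rank one.
\end{proof}

\section{Examples}\label{sec-examples}

It remains to show that the bounds are attained. In view of the divisibility already proved, upper bounds on the degrees suffice. We use the halving criterion \cite[Theorem 4.2]{knapp}: on $y^2=(x-e_1)(x-e_2)(x-e_3)$ with all $e_k\in K$, a $K$-point $(x_0,y_0)$ is twice a $K$-point if and only if every $x_0-e_k$ is a square in $K$.

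For $t\in\Q\setminus\{0,\pm1\}$ put $\alpha=t^2-1$, $\beta=2t$ and $\gamma=t^2+1$, so that $\alpha^2+\beta^2=\gamma^2$. Consider the classical families (cf.\ \cite{ono})
$$A_t:\ y^2=x(x+\alpha^4)(x+\beta^4),\qquad B_t:\ y^2=x(x+\alpha^2)(x+\gamma^2).$$
Exactly one leg of a primitive Pythagorean triple is divisible by $3$. By \eqref{eq-j}, with $\lambda=\beta^4/\alpha^4$ or $\alpha^2/\gamma^2$, neither $j$-invariant is $3$-integral. So these curves have no CM.

The point $(\alpha^2\beta^2,\alpha^2\beta^2\gamma^2)$ of $A_t$ doubles to $(0,0)$. It is twice a rational point $Q$, because $\alpha^2\beta^2$, $\alpha^2\gamma^2$ and $\beta^2\gamma^2$ are squares. Thus $Q$ has order $8$, and $W=(-\alpha^4,0)$ is a point of order $2$ outside $\langle Q\rangle$.

\subsection{Points}
The quotient of $A_t$ by $W$ is $y^2=x^3+(4\alpha^4-2\beta^4)x^2+\beta^8x$, which becomes $E_t$ on replacing $(x,y)$ by $(4x,8y)$. In particular, $E_t$ has no CM. Let $\phi:A_t\to E_t$ be the quotient map, and choose $R\in E_t(\overline\Q)$ with $\widehat\phi(R)=Q$. Then $R$ has at most two conjugates. It has order $16$, since $2R=\phi(Q)$ has order $8$. Any $P$ with $2^{N-4}P=R$ has order $2^N$ and at most $2\cdot4^{N-4}=2^{2N-7}$ conjugates. This completes the proof of Theorem \ref{thm-main}.

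\subsection{Non-cyclic subgroups}
Let $N\geq3$ and $1\leq s\leq N$. Choose points $Q',W'$ of $A_t$ with $2^{N-3}Q'=Q$ and $2^{s-1}W'=W$. They generate a subgroup of type $(s,N)$, and the pair $(Q',W')$ has at most $4^{N-3}\cdot4^{s-1}=2^{2N+2s-8}$ conjugates. For $s=N=2$, the differences of the roots of the cubic defining $B_t$ are $\pm\alpha^2,\pm\beta^2,\pm\gamma^2$, so the halving criterion gives $\Q(B_t[4])=\Q(i)$. This completes the proof of Theorem \ref{thm-noncyclic}.

\begin{thebibliography}{99}

\bibitem{aigner} A. Aigner, {\it \"Uber die M\"oglichkeit von $x^4+y^4=z^4$ in quadratischen K\"orpern}, Jahresber. Deutsch. Math.-Verein. 43 (1934), pp. 226--229.

\bibitem{arai} K. Arai, {\it On uniform lower bound of the Galois images associated to elliptic curves}, J. Th\'eor. Nombres Bordeaux 20 (2008), pp. 23--43.

\bibitem{BN} A. Bourdon, F. Najman, {\it Sporadic points of odd degree on $X_1(N)$ coming from $\Q$-curves}, arXiv:2107.10909.

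\bibitem{BRW} A. Bourdon, N. Ryalls, L. D. Watson, {\it Minimal torsion curves in geometric isogeny classes}, arXiv:2407.14322.

\bibitem{breuer} F. Breuer, {\it Torsion bounds for elliptic curves and Drinfeld modules}, J. Number Theory 130 (2010), pp. 1241--1250 (arXiv:0810.3147).

\bibitem{GL} E. Gonz\'alez-Jim\'enez, \'A. Lozano-Robledo, {\it On the minimal degree of definition of $p$-primary torsion subgroups of elliptic curves}, arXiv:1511.08057.

\bibitem{greenberg} R. Greenberg, {\it The image of Galois representations attached to elliptic curves with an isogeny}, Amer. J. Math. 134 (2012), pp. 1167--1196.

\bibitem{knapp} A. W. Knapp, {\it Elliptic Curves}, Mathematical Notes 40, Princeton University Press, 1992.

\bibitem{LR} \'A. Lozano-Robledo, {\it Ramification in the division fields of elliptic curves with potential supersingular reduction}, Research in Number Theory 2:8 (2016).

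\bibitem{ono} K. Ono, {\it Euler's concordant forms}, Acta Arith. 78 (1996), pp. 101--123.

\bibitem{RZB} J. Rouse, D. Zureick-Brown, {\it Elliptic curves over $\Q$ and $2$-adic images of Galois}, Research in Number Theory 1:12 (2015) (arXiv:1402.5997).

\bibitem{SS} N. Schappacher, R. Schoof, {\it Beppo Levi and the arithmetic of elliptic curves}, Math. Intelligencer 18 (1996), no. 1, pp. 57--69.

\bibitem{serre68} J-P. Serre, {\it Abelian $\ell$-adic Representations and Elliptic Curves}, Benjamin, 1968.

\bibitem{serre72} J-P. Serre, {\it Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), pp. 259--331.

\bibitem{silverman} J. H. Silverman, {\it The Arithmetic of Elliptic Curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\end{thebibliography}
\end{document}
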